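\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cor}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sgn}{sgn}

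\begin{document}

\title[Relations in Galois groups]{Relations in maximal pro-$p$ Galois
groups through the ninth degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=S/R$ be a minimal presentation of the maximal pro-$p$ Galois group
of a field containing a primitive $p$-th root of unity. Karagueuzian,
Labute and Min\'a\v{c} showed that the two natural filtrations of $R$ agree
in degrees $n\le3$. We show that they agree in every degree $n\le9$ with
$p\ge2n-3$, with no further condition on the field. In the same range we
prove that Galois cohomology is Koszul.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Fix a prime $p$ and a field $F$ containing a primitive $p$-th root of
unity. Write $\F=\F_p$, let $k_*F$ be the Milnor $K$-theory of $F$ modulo
$p$, and let $G=\Gal(F(p)/F)$ be the Galois group of the maximal
$p$-extension. By the theorem of Rost and Voevodsky \cite{Vo},
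$H^*(G,\F)\cong k_*F$.

Choose a minimal presentation $G=S/R$ with $S$ a free pro-$p$-group. Put
$S^{(1)}=S$, $R^{(1,S)}=R$ and
\[
S^{(n+1)}=(S^{(n)})^p[S^{(n)},S],\qquad
R^{(n+1,S)}=(R^{(n,S)})^p[R^{(n,S)},S].
\]
One always has $R^{(n,S)}\subset R\cap S^{(n+1)}$. Karagueuzian, Labute and
Min\'a\v{c} \cite{KLM} proved that equality holds for $n\le3$, and asked
when it holds for larger $n$. The question was taken up again in
\cite{MPQT}.

It is closely tied to Positselski's conjecture that $k_*F$ is a Koszul
algebra (see \cite{PV}, \cite{Po1}). We call a graded algebra $H$
\emph{Koszul up to weight $n$} if $\Tor^H_{i,m}(\F,\F)=0$ whenever
$i\ne m\le n$. For $k_*F$ and $n=3$ this follows from the definition of
$k_*F$. The conjecture is known for local and global fields \cite{Po2}.
It is also known when $G$ is finitely generated, by \cite{MPQT} and
Pstr\k{a}gowski's recent proof of the Elementary Type Conjecture \cite{Ps}.
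Our main result concerns arbitrary fields.

\begin{theorem}\label{T1}
Let $4\le n\le9$ and $p\ge2n-3$. For every field $F$ containing a primitive
$p$-th root of unity, $k_*F$ is Koszul up to weight $n$, and
\[
R^{(n,S)}=R\cap S^{(n+1)}.
\]
\end{theorem}

Thus the equality holds for $n\le4$ if $p=5$, for $n\le5$ if $p=7$, for
$n\le7$ if $p=11$, for $n\le8$ if $p=13$, and for $n\le9$ if $p\ge17$.

\medskip
\noindent{\bf Example.} Let $p\ge17$, and let $F$ be the function field of
a complex variety of any dimension. Suppose that $r\in R$ has an initial
form of degree $m\le10$ in $\gr S=\bigoplus S^{(i)}/S^{(i+1)}$. Then
$r\in R^{(m-1,S)}$, so this form lies in the ideal generated by the initial
forms of degree $2$. Hence the graded Lie algebra of $G$ needs no defining
relation in the degrees $3,\dots,10$.
\medskip

We obtain Theorem~\ref{T1} by combining two results. Let
$\g=\bigoplus_{m\ge1}\g_m$ be the quadratic Lie algebra dual to $k_*F$
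(see Section~\ref{S2}), and let $\g'=\bigoplus_{m\ge2}\g_m$ be its
commutator subalgebra. We write $H^j(\g')_m$ for the part of weight $m$ of
its cohomology. The first result has no upper bound on $n$.

\begin{theorem}\label{T2}
Let $n\ge4$ and $p\ge2n-3$. Suppose that $H^j(\g')_m=0$ for all $j\ge3$ and
$m\le n$. Then $k_*F$ is Koszul up to weight $n$, and
$R^{(n,S)}=R\cap S^{(n+1)}$.
\end{theorem}

\begin{theorem}\label{T3}
Let $p\ge5$. The space $\g_2\oplus\g_3$ freely generates a free Lie
subalgebra of $\g$. Moreover $H^j(\g')_m=0$ for all $j\ge3$ and $m\le9$.
\end{theorem}

One would like to have the equality for all $n$ and $p$. We do not prove
this. Our method needs $p\ge2n-3$ because it uses a Chern character, and we
verify the hypothesis of Theorem~\ref{T2} only for $n\le9$.

The main outside input is the vanishing line of Galatius, Kupers and
Randal-Williams \cite{GKRW} for Rognes' rank filtration \cite{Rog} of
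algebraic $K$-theory. Kupers, Rudenko and Sierra \cite{KRS} used that
filtration to relate rational $K$-theory to polylogarithms, and our
Lemma~\ref{Ltri} is a counterpart modulo $p$ of their result in weight
three. Passing to $\g'$ is suggested by the freeness conjectures of
Bogomolov and Goncharov (see \cite{Po1}, \cite{Go1}). Correlators and the
symbol of the Aomoto polylogarithm are due to Goncharov \cite{Go3},
\cite{Go2}. Detecting commutators by iterated coproducts of polylogarithms
is an idea from work on his depth conjecture, in particular \cite{CGRR}
and \cite{CRR}.

Section~\ref{S3} proves the Koszul part of Theorem~\ref{T2}, and
Section~\ref{S4} proves Theorem~\ref{T3}. In Section~\ref{S5} we pass from
the Koszul property to the filtrations of $R$.

\section{Preliminaries}\label{S2}

From now on $p\ge5$. If $F$ is finite, then $R=1$ and $\g'=0$, and all
three theorems are clear. So we assume that $F$ is infinite. The class of
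$a\in F^*$ in $k_1F$ is written $(a)$. Note that $(-1)=0$. For a field $E$
and $a\in E$, the specialization $s_a\colon k_*E(t)\to k_*E$ is the ring
homomorphism sending $(f)$ to the class of the leading coefficient of $f$
at $t=a$.

Our graded vector spaces are either discrete or profinite in each weight,
and duality exchanges the two kinds. In the profinite case tensor products
are completed and subobjects are closed.

\subsection*{The quadratic Lie algebra}
Let $H$ be a graded-commutative $\F$-algebra generated by $H_1$. Put
$V=H_1^*$, let $L$ be the free Lie algebra on $V$, and put
$W=H_2^*\subset\Lambda^2V=L_2$. Define $\g=L/(W)$. Its dual $\cL$ is a Lie
coalgebra with cobracket $\delta$, and $\Lambda^*\cL$ is the cochain
complex of $\g$. Since $H^1(\g)$ and $H^2(\g)$ are dual to the generators
and the relations, $\cL_1=H_1$ and $\delta$ gives isomorphisms
\begin{equation}\label{E1}
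\begin{aligned}
\cL_2&\cong\Ker(\Lambda^2H_1\to H_2),\\
\cL_m&\cong\Ker(\Lambda^2\cL\to\Lambda^3\cL)_m\qquad(m\ge3).
\end{aligned}
\end{equation}
Unless we say otherwise, $H=k_*F$.

Let $C_m=\Tor^H_{m,m}(\F,\F)$. It consists of the tensors in
$H_1^{\otimes m}$ which are killed by multiplying any two adjacent factors,
and it is dual to $U(\g)_m$. If $H$ is Koszul up to weight $n$, then the
Koszul complex $C\otimes H$ agrees with the minimal resolution of $\F$ in
weights $\le n$. Dually,
\begin{equation}\label{E2}
U(\g)\otimes H_3^*\longrightarrow U(\g)\otimes W
\longrightarrow U(\g)\otimes V
\end{equation}
is then exact in weights $\le n$.

\subsection*{Truncated algebras}
A \emph{truncated algebra} is an $E_\infty$-algebra $A$ in connective chain
complexes over $\F$, with an extra grading by weights $0,\dots,p-1$, such
that $A_0=\F$. Tensor products are cut off above weight $p-1$. We write
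$\pi_d$ for homology in degree $d$.

Free truncated algebras involve only symmetric groups of order prime to
$p$. Hence the following facts hold as in characteristic zero. Truncated
algebras are modelled both by commutative dg algebras and by simplicial
commutative algebras. Each $A$ has a minimal model $(\Sym Z,d)$, built by
induction on the weight, and $Z$ is the homology of the derived
indecomposables $Q(A)$. The bar construction $\BAR A=\F\otimes^L_A\F$ has
homology $\Sym(Z[1])$, and the natural map
\begin{equation}\label{E3}
\pi_{d+1}(\BAR A)_m\longrightarrow\pi_dQ(A)_m
\end{equation}
is onto. It is split by the first Eulerian idempotent \cite[\S4.5]{Lo},
whose denominators divide $m!$.

Put $\bar A=A\otimes^L_{\Sym A_1}\F$. It is modelled by $\Sym Z/(Z_1)$, and
for $m\ge2$ there is a natural map $\bar A_m\to Q(A)_m$.

An algebra $H$ as above gives the truncated algebra
$\bigoplus_{m<p}H_m[m]$ with zero differential. For $H=k_*F$ we call it
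$\bk$. In its minimal model, let $Z^j_m$ be the space of generators of
weight $m$ and degree $2m-j$. The inductive construction and \eqref{E1}
show that only $j\ge1$ occurs, and that $(Z^1,d)=(\cL,\delta)$ in weights
$<p$. The group $\Tor^H_{i,m}$ is the homology of the bar construction in
weight $m$ and degree $m+i$. Hence, for $n<p$,
\begin{equation}\label{E4}
Z^j_m=0\ \ (j\ge2,\ m\le n)\quad\Longrightarrow\quad
H\text{ is Koszul up to weight }n.
\end{equation}
For $d=2m-1$, the map \eqref{E3} is a surjection $C_m\to\cL_m$, natural in
$H$. We denote it by $w\mapsto[w]$.

\subsection*{Two results on $K$-theory}
The first is \cite[Theorems A and B]{GKRW}.

\begin{theorem}\label{TG}
Let $F$ be an infinite field. The integral $E_\infty$-homology of
$\coprod_{r\ge1}BGL_r(F)$ in rank $r$ and degree $d$ vanishes for $d<2r-2$.
For $r\ge2$ and $d=2r-2$, it is $\Z/q$ if $r$ is a power of the prime $q$,
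and zero otherwise.
\end{theorem}

The second is the ring isomorphism
\begin{equation}\label{E5}
K_*(F;\Z/p)\cong k_*F[\beta],
\end{equation}
where $\beta$ is the Bott element, of degree $2$. Indeed, by the norm
residue theorem $k_*F[\beta]$ is the $E_2$-term of the multiplicative
motivic spectral sequence, and its generators are permanent cycles. See
\cite[Chapter VI, \S4]{We}.

\section{The rank filtration and the Koszul property}\label{S3}

The plan is as follows. The component of weight $n$ of the Chern character
is decomposable on vector bundles of rank less than $n$. By
Theorem~\ref{TG}, such bundles account for $K$-theory in degrees below
$2n-1$. Both statements are compatible with tensoring by lines, and
dividing by this action turns $K$-theory into $\bar\bk$.

By a \emph{graded monoid of length $j$} in an $\infty$-category with finite
products we mean objects $X_1,\dots,X_j$ with coherently associative and
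commutative maps $X_r\times X_s\to X_{r+s}$. Formally, it is an algebra over
the coloured operad with one operation $(r_1,\dots,r_i)\to r$ if
$\sum r_l=r$, and none otherwise. The spaces $\cM_r=BGL_r(F)$ form a graded
monoid $\cM$ under direct sum. The group $\Gamma=BF^*$ of lines acts on
$\cM$ by tensor product.

A connective complex $N$ over $\F$ gives a graded monoid $\underline N$
with the space $\Omega^\infty N$ in each rank. Let $\sF_j$ be the complex
corepresenting $N\mapsto\operatorname{Map}(\cM_{\le j},\underline N)$. It
inherits an action of $\Gamma$. Let $\F[\cM]$ be the truncated algebra of
chains on $\cM$, with rank as weight.

\begin{lemma}\label{Lrank}
Let $2\le n<p$. Then $\sF_n/\sF_{n-1}\simeq Q(\F[\cM])_n$, and this complex
has no homology in degrees $\le2n-2$. In degrees $\le\min(2n-2,p)$ we have
$\pi_*\sF_n\cong k_*F[\beta]$, as a module over
$H_*(\Gamma,\F)=\Lambda^*(k_1F)[\beta]$.
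\end{lemma}

\begin{proof}
A map $\cM_{\le j}\to\underline N$ trivialized in ranks $<j$ is a map to
the graded monoid which is $\Omega^\infty N$ in rank $j$ and a point in
lower ranks. Such maps are corepresented by the derived
$E_\infty$-indecomposables in rank $j$. So these are $\sF_j/\sF_{j-1}$, for
every $j$, and the first assertion follows from Theorem~\ref{TG}.

A map $\cM\to\underline N$ defined in all ranks is an $E_\infty$-map
$\coprod\cM_r\to\Omega^\infty N$, that is, a map of spectra $K(F)\to N$.
Hence $\varinjlim\sF_j=\F\otimes K(F)$, and $\Gamma$ acts on it through the
ring map $\F[\Gamma]\to\F\otimes K(F)$. By Theorem~\ref{TG},
$\sF_n\to\F\otimes K(F)$ is an isomorphism on $\pi_t$ for $t\le2n-2$. For
$t\le2p-4$ we may replace $\F$ by the Moore spectrum, and $p\le2p-4$. Now
use \eqref{E5}. The stated form of $H_*(\Gamma,\F)$ holds in degrees $<2p$,
with $\beta$ a generator of $H_2(\mu_p,\F)$, and this generator maps to the
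Bott element.
\end{proof}

Let $A$ be a cofibrant simplicial commutative model of $\bk$ which is free
in each simplicial degree. Then $\bar A=A/(A_1)$ and
$Q:=Q(A)=A_{>0}/A_{>0}^2$. The simplicial group $A_1$ is a $K(k_1F,1)$, and
$a\mapsto(a)$ defines a homomorphism $\Gamma\to A_1$.

For $r<p$ let $P_r=\F[x_1,\dots,x_r]^{\Sigma_r}=\F[e_1,\dots,e_r]$, where
the $x_i$ have weight $1$ and degree $0$. Put
\[
\cP_r=\operatorname{Hom}(P_r,A)=A_1\times\dots\times A_r .
\]
We think of a point of $\cP_r$ as a monic polynomial with formal roots
$x_i$. Multiplication of polynomials makes $\cP$ a strict graded monoid of
length $p-1$. The group $A_1$ acts on it by $x_i\mapsto x_i+a$.

\begin{lemma}\label{Lchern}
There is a $\Gamma$-equivariant map of graded monoids
$c\colon\cM_{<p}\to\cP$ which induces $a\mapsto(a)$ on $\pi_1$ in rank one.
\end{lemma}

\begin{proof}
Let $\cK_m$ be the Zariski sheaf of unramified Milnor $K$-theory modulo $p$
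on smooth $F$-schemes. The derived sections of the sheaf of commutative dg
algebras $\bigoplus_{m<p}\cK_m[m]$ over a stack $X$ form a $\bk$-algebra
$\cK(X)$. Let $X$ be the classifying stack of a product of general linear
groups of total rank $r$. Then restriction to the diagonal torus identifies
$\pi_*\cK(X)$ with the Weyl group invariants in $k_*F[x_1,\dots,x_r]$, in
weights $<p$. This is the usual computation from homotopy invariance and
the projective bundle theorem for $\cK$-cohomology \cite{Ros}.

Let $\mathcal E$ be the opposite of the $\infty$-category of truncated
$\bk$-algebras. By this computation, $\cK$ takes products of the stacks
$BGL_r$ to products in $\mathcal E$. So we have two graded monoids of
length $p-1$ in $\mathcal E$, each with an action of $\Gamma$:
\[
X_r=\cK(BGL_r),\qquad X'_r=A\otimes P_r .
\]
The computation also gives $X_r=X_1^r/\Sigma_r$, and the same holds for
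$X'$. Since $r!$ is invertible, products in $\mathcal E$ commute with these
quotients. Therefore $X$ and $X'$ are the free graded monoids on $X_1$ and
$X'_1$.

Both $X_1$ and $X'_1$ are the free algebra $\bk[x]$. The identity component
of its automorphism group is a $K(k_1F,1)$. An action of $\Gamma$ on it is
thus classified by a pointed map $K(F^*,2)\to K(k_1F,2)$, that is, by a
homomorphism $F^*\to k_1F$. In $X_1$ the class $x$ is the first Chern class,
which is induced by the homomorphism $\mathbb G_m\to\cK_1$. With the right
sign for $x$, both actions therefore correspond to $a\mapsto(a)$. Hence
$X\simeq X'$ equivariantly.

Let $c$ send an $F$-point of $BGL_r$ to the induced map
$\cK(BGL_r)\to\bk$. This is a point of $X_r\simeq X'_r$, and the space of
such points is $\cP_r$.
\end{proof}

The top coefficients $e_r\colon\cP_r\to A_r$ are multiplicative. With $c$
they give a map of truncated algebras $e\colon\F[\cM]\to A$.

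\begin{proposition}\label{Pkey}
Let $2\le n<p$ and $d\le\min(2n-1,p+1)$. The image of
$\pi_d\bar A_n\to\pi_dQ_n$ is contained in the image of
\[
e\colon\pi_dQ(\F[\cM])_n\longrightarrow\pi_dQ_n .
\]
In particular it is zero if $d\le2n-2$.
\end{proposition}

\begin{proof}
Define $\mathrm{ch}\colon\cP_r\to A$ by
$\mathrm{ch}=\sum_{i=1}^r\exp(x_i)$, which makes sense in weights $<p$. It
is a strict map of graded monoids $\cP\to\underline A$. It is equivariant
if $a\in A_1$ acts on $A$ as multiplication by $\exp(a)$. Put
$\Lambda=\Sym A_1\subset A$. Then $\mathrm{ch}\circ c$ gives a map
$\sF_n\to A$ which is linear over $\exp\colon\F[\Gamma]\to\Lambda$. It
induces
\[
(\sF_n)_{h\Gamma}=\sF_n\otimes^L_{\F[\Gamma]}\F
\longrightarrow A\otimes^L_\Lambda\F .
\]
Here we do not cut off the tensor product on the right. It is graded by
weight and equals $\bar A$ in weights $<p$. Let
$\gamma\colon(\sF_n)_{h\Gamma}\to\bar A_n$ be the component of weight $n$.

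We claim that $\gamma$ is onto on $\pi_d$. Compare the two K\"unneth
spectral sequences:
\[
E^2_{s,t}=\Tor^{H_*\Gamma}_{s,t}(\pi_*\sF_n,\F)\longrightarrow
{}'E^2_{s,t}=\Tor^{\pi_*\Lambda}_{s,t}(\pi_*A,\F).
\]
On the right $t$ is the weight. The differentials preserve the weight and
change $t$, so they vanish, and $\pi_d\bar A_n={}'E^2_{d-n,n}$.

Put $t_0=\min(2n-2,p-1)$, so that $t_0\ge n$. In degrees $\le t_0$ the map
$H_*\Gamma\to\pi_*\Lambda=\Lambda^*(k_1F)$ is the identity on $k_1F$, and
it sends $\beta$ to some $\omega\in\Lambda^2(k_1F)$. The module
$\pi_*\sF_n$ is generated by $1$ in these degrees, and $1$ maps to
$1\in\pi_0A$. By Lemma~\ref{Lrank}, both the ring and the module on the
right are obtained from those on the left by dividing by the
non-zero-divisor $\beta-\omega$. So $E^2_{s,t}\to{}'E^2_{s,t}$ is an
isomorphism for $t\le t_0$.

By induction on the page, no nonzero differential on the left ends in a
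position with $t\le t_0$. A differential leaving the position $(d-n,n)$
ends in total degree $d-1\le\min(2n-2,p)$. Its target therefore has
$t\le t_0$, or is the position $(0,p)$. In the second case the target is
zero by Lemma~\ref{Lrank}. Hence $E^2_{d-n,n}$ consists of permanent
cycles, which proves the claim.

By Newton's formula, the composite of $\mathrm{ch}$ with $A\to Q_n$ is zero
on $\cP_r$ for $r<n$, and equals $(-1)^{n-1}e_n/(n-1)!$ on $\cP_n$. These
are strict identities between strictly $A_1$-invariant maps. So
$\sF_n\to Q_n$ factors equivariantly through $\sF_n/\sF_{n-1}$, where it is
a nonzero multiple of the map induced by $e$. Consequently the composite of
$\gamma$ with $\bar A_n\to Q_n$ factors through
$(\sF_n/\sF_{n-1})_{h\Gamma}$. As $\Gamma$ is connected and $d\le2n-1$,
Lemma~\ref{Lrank} gives
\[
\pi_d(\sF_n/\sF_{n-1})_{h\Gamma}=\pi_dQ(\F[\cM])_n ,
\]
and this group is zero for $d\le2n-2$.
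\end{proof}

\begin{corollary}\label{CK}
Under the hypotheses of Theorem~\ref{T2}, $k_*F$ is Koszul up to weight $n$.
\end{corollary}

\begin{proof}
We have $n<p$ and $2n-2\le p+1$. We verify the hypothesis of \eqref{E4} by
induction on $m$, the case $m=1$ being clear. Let $z\in Z^j_m$ with
$j\ge2$. All generators of lower weight lie in $\cL$. So in $\Sym Z/(Z_1)$
the element $dz$ is a cocycle of weight $m$ in
$\Lambda^{j+1}\cL_{\ge2}$. Since $H^{j+1}(\g')_m=0$, we have $dz=dw$ with
$w\in\Lambda^j\cL_{\ge2}$. Then $z-w$ defines a class in
$\pi_{2m-j}\bar A_m$ with image $z$ in $\pi_{2m-j}Q_m$. By
Proposition~\ref{Pkey}, $z=0$.
\end{proof}

\section{The proof of Theorem~\ref{T3}}\label{S4}

We use Goncharov's Lie coalgebra of cyclic words \cite{Go3}. It has as a
basis the cyclic words $\cor{x_0,\dots,x_m}$ with $x_i\in F$ and $m\ge1$,
and its cobracket is
\begin{equation}\label{E6}
\delta\cor{x_0,\dots,x_m}=\sum_{j=0}^m\sum_{i=1}^{m-1}
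\cor{x_j,\dots,x_{j+i}}\wedge\cor{x_j,x_{j+i+1},\dots,x_{j+m}},
\end{equation}
with indices modulo $m+1$. Each term is a \emph{cut} from a letter $x_j$ to
a gap not adjacent to it. The co-Jacobi identity holds because every pair
of non-crossing cuts occurs twice in $\delta^2$, with opposite signs.

Send $\cor{x,y}$ to $(x-y)\in\cL_1$ if $x\ne y$, and to $0$ if $x=y$. Then
$\delta\cor{x,y,z}$ goes to $(u)\wedge(1-u)$ with $u=(z-x)/(y-x)$ if the
letters are distinct, and to $0$ otherwise. By \eqref{E1} this assignment
extends uniquely to a map of graded Lie coalgebras into $\cL$. From now on
$\cor{x_0,\dots,x_m}$ denotes the image in $\cL_m$, and we call it a
\emph{correlator}.

Correlators are invariant under translation of the letters. Writing $0^m$
for $m$ consecutive zeros, we have $\cor{0^m,x}=0$ for $m\ge2$. Both facts
follow by induction from the injectivity of $\delta$.

For $m\ge2$, correlators are also invariant under multiplying the letters
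by an element of $F^*$. For $m=2$ we have just seen this. For $m\ge3$, let
$w_j$ be the correlator with $x_j$ omitted. The terms of \eqref{E6} with a
factor of weight one add up to
\begin{equation}\label{E7}
\sum_j\cor{x_j,x_{j+1}}\wedge(w_{j+1}-w_j).
\end{equation}
Here $w_{j+1}=w_j$ if $x_j=x_{j+1}$. So by induction, scaling changes the
cobracket only by a telescoping sum, which is zero.

Put $\ell_m(x)=\cor{0^{m-1},1,x}$. Then $\ell_2$ and $\ell_3$ vanish at $0$
and $1$, and otherwise
\begin{equation}\label{E8}
\delta\ell_2(x)=(x)\wedge(1-x),\qquad
\delta\ell_3(x)=(x)\wedge\ell_2(x).
\end{equation}
Hence the $\ell_2(x)$ span $\cL_2$, and
\begin{equation}\label{E9}
\ell_2(1/x)=-\ell_2(x),\qquad\ell_3(1/x)=\ell_3(x).
\end{equation}
For any field $E$, let $\mathcal B(E)\subset\cL_3(k_*E)$ be the span of the
$\ell_3(x)$. By \eqref{E8}, a specialization $s_a$ sends $\ell_3(f)$ to
$\ell_3(f(a))$ if $f(a)\ne0,1,\infty$, and to zero otherwise. So it maps
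$\mathcal B(E(t))$ into $\mathcal B(E)$.

The next lemma is a form of a classical identity for the trilogarithm.

\begin{lemma}\label{Lcor}
Every correlator of weight $3$ over $E$ lies in $\mathcal B(E)$.
\end{lemma}

\begin{proof}
Suppose that $x_0,\dots,x_3$ are distinct, and put
\[
u=\frac{(x_0-x_1)(x_2-x_3)}{(x_0-x_3)(x_2-x_1)}.
\]
Expanding $(u)\wedge(1-u)$ gives $\ell_2(u)=-w_0+w_1-w_2+w_3$. Then
\eqref{E7} shows that the two sides of
\[
\cor{x_0,x_1,x_2,x_3}=\ell_3(u)-\sum_{j=0}^3\cor{x_j,x_j,x_{j+1},x_{j-1}}
\]
have the same cobracket, so they are equal. In the same way
$\cor{a,b,a,c}=-2\cor{a,a,b,c}$. Finally $\cor{a,a,b,c}$ is zero or equals
$\ell_3((c-a)/(b-a))$.
\end{proof}

Let $X$ be a square matrix of size $n+1$ over an infinite field $E$, all of
whose minors are nonzero. For $\sigma,\tau\in\Sigma_{n+1}$ let
$X^j_{\sigma,\tau}$ be the minor with rows $\sigma(1),\dots,\sigma(j)$ and
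columns $\tau(1),\dots,\tau(j)$. The \emph{Aomoto symbol} (cf.\ \cite{Go2})
is
\[
\alpha(X)=\sum_{\sigma,\tau}\sgn(\sigma\tau)\,
(X^1_{\sigma,\tau})\otimes\dots\otimes(X^n_{\sigma,\tau})
\in(k_1E)^{\otimes n}.
\]

\begin{lemma}\label{Laom}
We have $\alpha(X)\in C_n(k_*E)$. If $n=3$, then
$[\alpha(X)]\in\mathcal B(E)$.
\end{lemma}

\begin{proof}
Let $n=2$. Since $(u/v)(u-v)=(u)(v)$ in $k_2E$, the image of $\alpha(X)$ in
$k_2E$ is
\[
\sum_{i,j\in\Z/3}(X_{i,j}X_{i+1,j+1})\cdot(X_{i,j+1}X_{i+1,j}).
\]
After expansion the terms cancel in pairs. For general $n$, consider the
factors $j$ and $j+1$, and fix the values of $\sigma$ and $\tau$ outside
$\{j,j+1,j+2\}$. The minors of sizes $j$ and $j+1$ are then a fixed minor
times the minors of a $3\times3$ Schur complement. The fixed minor drops
out of the alternating sum, so the case $n=2$ applies.

Now let $n=3$. Let $H\subset k_*E(t)$ be the subalgebra generated by $k_1E$
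and the classes $(t-a)$, $a\in E$. We claim that $\cL_3(H)$ is spanned by
$\cL_3(k_*E)$ and the correlators $\cor{t,a,b,c}$ with $a,b,c\in E$.

Let $y_a\in H_1^*$ be the order at $a$. The $y_a$ form a topological basis
of the annihilator $Y$ of $k_1E$. The tame symbol at $a$ gives the relation
$[y_a,\lambda\circ s_a]=0$ in $\g(H)$ for all $\lambda\in(k_1E)^*$, and the
elements $\lambda\circ s_a$ form a complement to $Y$. Hence the subalgebra
$\mathfrak y$ generated by $Y$ is an ideal, and
$\g(H)/\mathfrak y=\g(k_*E)$. Correlators with all letters in $E$ vanish on
$\mathfrak y$. So on $\mathfrak y$ only the cuts from $t$ contribute to
$\delta\cor{t,a_1,\dots,a_m}$. By induction, this correlator sends a Lie
polynomial in the $y_a$ to its coefficient of $y_{a_1}\cdots y_{a_m}$.
These functionals span the dual of $\mathfrak y_m$, and the claim follows.

Suppose that $X$ and $X'$ have nonzero minors and differ in only one row.
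The minors of $X(t)=(1-t)X+tX'$ have degree at most one in $t$, so
$\alpha(X(t))\in C_3(H)$. By the claim and Lemma~\ref{Lcor}, its class is
constant modulo $\mathcal B(E(t))$. Specializing at $0$ and $1$, we get
$[\alpha(X)]\equiv[\alpha(X')]$ modulo $\mathcal B(E)$.

As $E$ is infinite, any two matrices with nonzero minors are joined by a
chain of such changes, passing through a sufficiently general matrix. But
exchanging two rows changes the sign of $\alpha$. Hence
$2[\alpha(X)]\in\mathcal B(E)$.
\end{proof}

\begin{lemma}\label{Ltri}
$\cL_3=\mathcal B(F)$.
\end{lemma}

\begin{proof}
Let $B\subset GL_3(F)$ be the group of lower triangular matrices, and let
$\chi_1,\chi_2,\chi_3\in H^1(B,k_1F)$ be given by the diagonal entries. Let
$\St\subset\F[GL_3(F)/B]$ be the Steinberg module. Consider
\[
\theta\colon H_3(GL_3(F),\St)\longrightarrow H_3(B,\F)
\xrightarrow{\ \chi_1\cup\chi_2\cup\chi_3\ }(k_1F)^{\otimes3}.
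\]

\emph{Step 1. Every element of $\cL_3$ is $[w]$ for some
$w\in C_3\cap\operatorname{im}\theta$.}
We have $\bar A_3=Q_3$ and $\pi_5Q_3=\cL_3$. By Proposition~\ref{Pkey} and
the surjectivity of \eqref{E3}, the composite
\[
\pi_6(\BAR\F[\cM])_3\xrightarrow{\ e\ }\pi_6(\BAR A)_3=C_3
\longrightarrow\cL_3
\]
is onto. The inclusion $C_3\subset(k_1F)^{\otimes3}$ is the projection of
the bar complex to its term of length three. So the first map is obtained,
up to sign, by projecting to $H_3$ of the diagonal torus and applying
$\chi_1\cup\chi_2\cup\chi_3$.

The complex $(\BAR\F[\cM])_3$ is the total complex formed by the chains on
the four standard Levi subgroups. It maps to the corresponding total
complex for the parabolic subgroups containing $B$. By Shapiro's lemma and
the Solomon--Tits theorem, the latter computes $H_{*-3}(GL_3(F),\St)$. Its
projection to the term of $B$ is induced by $\St\subset\F[GL_3(F)/B]$. So
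the image of the first map lies in that of $\theta$.

\emph{Step 2. Cocycles attached to flags.}
Let $E=F(t_1,t_2,\dots)$. Call a finite set of vectors in $E^4$
\emph{generic} if their coordinates are algebraically independent over $F$.
The nonempty generic sets are the simplices of a contractible complex, and
$GL_4(F)$ permutes them freely. Its chains are therefore a free resolution
of $\F$ for every subgroup of $GL_4(F)$.

Let $\cF$ be a complete flag in $F^4$, with $\cF^j$ of codimension $j$.
Choose a volume form on each $F^4/\cF^j$. For a generic set $I$ with $j$
elements, let $\Delta_j(I)\in k_1E$ be the class of its determinant modulo
$\cF^j$. If $g$ stabilizes $\cF$, then
$\Delta_j(gI)=\Delta_j(I)+\nu_j(g)$, where $\nu_j(g)$ is the class of the
determinant of $g$ on $F^4/\cF^j$. Since the action is free, we can extend
$\Delta_j$ to all nonempty generic sets so that this rule still holds.

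Then $\Delta_j$ is a $0$-cochain on the barycentric subdivision, and its
coboundary represents $\nu_j$. So $\nu_1\cup\nu_2\cup\nu_3$ is represented
by the cocycle whose value on an oriented simplex $I_4$ is
\[
\sum_{I_1\subset I_2\subset I_3\subset I_4}\pm\,
\bigotimes_{j=1}^3\bigl(\Delta_j(I_{j+1})-\Delta_j(I_j)\bigr),
\qquad|I_j|=j .
\]
The sign is that of the ordering of $I_4$ defined by the chain. In the
expansion, any term not involving one of $I_1,I_2,I_3$ cancels. Up to an
overall sign, what remains is
\[
\phi_\cF(I_4)=\sum\pm\,
\Delta_1(I_1)\otimes\Delta_2(I_2)\otimes\Delta_3(I_3).
\]
This does not depend on the volume forms. The signed sum of the
$\phi_\cF(I_4)$ over the flags of an apartment is an Aomoto symbol
$\alpha(X)$ over $E$.

\emph{Step 3. The computation of $\theta$.}
For a complete flag $\cF$ in $F^3$ and $0\le i\le3$, define a flag $\cF_i$
in $F^3\oplus F$ by
\[
\cF_i^j=\cF^j\oplus F\quad(j\le i),\qquad
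\cF_i^j=\cF^{j-1}\oplus0\quad(j>i).
\]
The $GL_3(F)$-equivariant map $\cF\mapsto\sum(-1)^i\cF_i$ sends apartment
classes to apartment classes, up to sign. Put $\mu_j=\chi_1+\dots+\chi_j$.
By Step 2, the cocycle $\sum(-1)^i\phi_{\cF_i}$ corresponds under Shapiro's
lemma to the class
\[
\pm(\mu_1\mu_2\mu_3-\mu_1\mu_2\mu_2+\mu_1\mu_1\mu_2)
\in H^3(B,(k_1E)^{\otimes3}).
\]
The expression in parentheses equals $\chi_1\chi_2\chi_3+\mu_1\mu_1\mu_3$.
The class $\mu_1\mu_1\mu_3$ extends to a parabolic subgroup
$P\supsetneq B$. It vanishes on $H_3(GL_3(F),\St)$, because $\St$ maps to
zero in $\F[GL_3(F)/P]$.

So our cocycle computes $\pm\theta$. Since apartment classes span $\St$,
every element of $\operatorname{im}\theta$ is a linear combination of
Aomoto symbols over $E$. By Step 1 and Lemma~\ref{Laom}, $\cL_3$ maps into
$\mathcal B(E)$. Specializing the finitely many variables that occur gives
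the lemma.
\end{proof}

\begin{lemma}\label{Lfree}
The map from the free Lie algebra on $\g_2\oplus\g_3$ to $\g$ is injective.
\end{lemma}

\begin{proof}
For $m\ge1$ and $x_i\in F$ put $c_m(x_0,\dots,x_d)=\cor{0^m,x_0,\dots,x_d}$.
We call these $m$ zeros \emph{marked}. Let $D_d\subset\cL$ be the span of
all $c_m(x_0,\dots,x_e)$ with $e\le d$. Then $D_0=\cL_1$. By translation
invariance, every correlator of weight $e$ lies in $D_{e-1}$.

The cuts of $c_m(x_0,\dots,x_d)$ are of three kinds.
\begin{enumerate}
\item A cut from a marked zero either has a piece consisting of zeros,
which vanishes, or divides the $d+1$ letters $x_i$ between two pieces that
both contain a marked zero.
\item A cut from some $x_i$ may leave all marked zeros in one piece. If the
other piece has weight $e$, the pieces lie in $D_{d-e}$ and $D_{e-1}$.
\item A cut from some $x_i$ may end between two marked zeros.
\end{enumerate}
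The first two kinds contribute to $\sum_{a+b=d-1}D_a\wedge D_b$. Modulo
this space, therefore,
\begin{equation}\label{E10}
\delta c_m(x_0,\dots,x_d)\equiv
-\sum_{i=0}^d\ \sum_{\substack{a+b=m\\ a,b\ge1}}
c_a(x_0,\dots,x_i)\wedge c_b(x_i,\dots,x_d).
\end{equation}

For $d\ge1$ let $D^d\subset\g$ be the annihilator of $D_{d-1}$, so that
$D^1=\g'$. For $\sigma\in D^d$ define a function on $(F^*)^d$ by the finite
sum
\[
\Phi_d(\sigma)(v_1,\dots,v_d)=
-\sum_{m\ge1}\sigma\bigl(c_m(1,v_1,v_1v_2,\dots,v_1\cdots v_d)\bigr).
\]
The map $\Phi_d$ vanishes on $D^{d+1}$. Let $\sigma\in D^a$ and
$\tau\in D^b$. By \eqref{E10} and invariance under scaling,
$[\sigma,\tau]\in D^{a+b}$ and
\begin{equation}\label{E11}
\Phi_{a+b}([\sigma,\tau])=
\Phi_a(\sigma)\otimes\Phi_b(\tau)-\Phi_b(\tau)\otimes\Phi_a(\sigma).
\end{equation}

The map $\Phi_1$ is injective on $\g_2\oplus\g_3$. For suppose that
$\sigma_2(\ell_2(v))+\sigma_3(\ell_3(v))=0$ for all $v$. By \eqref{E9} both
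summands vanish. The $\ell_2(v)$ span $\cL_2$, and the $\ell_3(v)$ span
$\cL_3$ by Lemma~\ref{Ltri}. So $\sigma_2=\sigma_3=0$.

Take a nonzero element of the free Lie algebra, and let
$w\in(\g_2\oplus\g_3)^{\otimes d}$ be its nonzero component of least
length. The image of the element in $\g$ lies in $D^d$. By \eqref{E11},
$\Phi_d$ sends this image to $\Phi_1^{\otimes d}(w)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\mathfrak f\subset\g'$ be the free subalgebra given by
Lemma~\ref{Lfree}. The Hochschild--Serre spectral sequence of a subalgebra
\cite{HS} reads
\[
H^s\bigl(\mathfrak f,\Lambda^q(\g'/\mathfrak f)^*\bigr)
\Longrightarrow H^{s+q}(\g'),
\]
and it respects weights. Since $\mathfrak f$ is free, only $s\le1$ occurs.
The weights of $\mathfrak f$ are at least $2$, and those of
$\g'/\mathfrak f$ are at least $4$. So a term with $s+q\ge3$ lives in
weights at least $2s+4q\ge10$.
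\end{proof}

\section{Graded Lie algebras}\label{S5}

We return to the presentation $G=S/R$. Since $p$ is odd, $\gr S$ is the
free Lie algebra $L[\pi]$ over $\F[\pi]$ on $V=S/S^{(2)}=(k_1F)^*$. Here
$\pi$ has weight one and is induced by the $p$-th power map \cite{La}. Put
\[
\mathfrak n=\bigoplus_{m\ge1}R^{(m,S)}/R^{(m+1,S)},
\]
with the $m$-th summand in weight $m+1$. As in \cite[\S4]{KLM}, this is an
$L[\pi]$-module, generated by $\mathfrak n_2$, and the natural map
$\iota\colon\mathfrak n\to L[\pi]$ is a module map. We also have
\begin{equation}\label{E12}
\iota(a)\cdot b+\iota(b)\cdot a=0\qquad(a,b\in\mathfrak n),
\end{equation}
because the two terms are represented by mutually inverse commutators.

The space $\mathfrak n_2$ is dual to $H^2(G,\F)=k_2F$, so we identify it
with $W$. The components of $\iota$ in $\Lambda^2V$ and $\pi V$ are dual, up
to sign, to the cup product and the Bockstein \cite[Chapter III, \S9]{NSW}.
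The Bockstein on $H^1$ is the cup product with a fixed class. Indeed, it
differs by such a product from the connecting map for $\mu_{p^2}$, which is
zero by Kummer theory. Hence, after normalizing a sign, there is
$z\in k_1F$ such that
\begin{equation}\label{E13}
\iota(r)=r+\pi\,i_z(r)\quad(r\in W),\qquad i_z(x\wedge y)=z(x)y-z(y)x .
\end{equation}

\begin{proposition}\label{PR}
If $k_*F$ is Koszul up to weight $n$, then $R^{(m,S)}=R\cap S^{(m+1)}$ for
all $m\le n$.
\end{proposition}

\begin{proof}
By induction on $m$, the conclusion is equivalent to the injectivity of
$\iota$ in weights $\le n$. In weights $\le3$ it holds by \cite{KLM}.

Let $M$ be the free $L[\pi]$-module on $W$, divided by the relations
$\partial(a)b+\partial(b)a$, where $\partial$ is the module map to $L[\pi]$
given on $W$ by \eqref{E13}. By \eqref{E12}, $\partial$ factors as
\[
M\twoheadrightarrow\mathfrak n\xrightarrow{\ \iota\ }L[\pi].
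\]
The part of weight $3$ of $\Ker\partial$ maps to zero in $\mathfrak n$. So
it suffices to show that this part generates $\Ker\partial$ in weights
$\le n$.

We first work modulo $\pi$. Put $M_0=M/\pi M$. Let $N_0$ be the kernel of
$\partial\colon M_0\to L$, and let $\mathfrak r$ be its image, so that
$\g=L/\mathfrak r$. The bracket $[a,b]=\partial(a)b$ makes $M_0$ a central
extension of $\mathfrak r$ by $N_0$. By the Shirshov--Witt theorem,
$\mathfrak r$ is an inverse limit of free Lie algebras, so
$H_2(\mathfrak r)=0$. Therefore $N_0$ injects into
\[
M_0/[M_0,M_0]=M_0/\mathfrak rM_0=U(\g)\otimes W .
\]
The second map of \eqref{E2} factors through
$\mathfrak r/[\mathfrak r,\mathfrak r]$, so it kills $N_0$. On the other
hand $(k_3F)^*=\Lambda^3V\cap(V\otimes W)$ lies in $N_0$, by the Jacobi
identity. The exactness of \eqref{E2} now shows that $(k_3F)^*$ generates
$N_0$ in weights $\le n$.

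Next we lift these generators. Let $s=\sum x_l\otimes r_l\in(k_3F)^*$ with
$r_l\in W$, and put $s'=\sum z(x_l)r_l\in W$. As $s$ is alternating, we
have $i_z(s')=0$ and $\sum[x_l,i_z(r_l)]=-2s'$. By \eqref{E13}, the element
$s+2\pi s'$ of $M_3$ lies in $\Ker\partial$.

Finally let $a\in\Ker\partial$ have weight $\le n$. After subtracting an
element of the submodule generated by these lifts, we may assume that
$a=\pi b$. Since $L[\pi]$ has no $\pi$-torsion, $b\in\Ker\partial$, and we
conclude by induction on the weight.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T2} and \ref{T1}]
Theorem~\ref{T2} follows from Corollary~\ref{CK} and
Proposition~\ref{PR}. By Theorem~\ref{T3} its hypothesis holds for $n\le9$,
and this gives Theorem~\ref{T1}.
\end{proof}

By Theorem~\ref{T2}, a positive answer to the following question would
remove the bound $n\le9$ from Theorem~\ref{T1}.

\begin{question}
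Is $H^j(\g')_m=0$ for every field $F$ as above, all $j\ge3$ and all $m<p$?
\end{question}

\begin{thebibliography}{GKRW}

\bibitem[CGRR]{CGRR} S.~Charlton, H.~Gangl, D.~Radchenko and D.~Rudenko,
\emph{On the Goncharov depth conjecture and polylogarithms of depth two},
Selecta Math. \textbf{30} (2024).

\bibitem[CRR]{CRR} S.~Charlton, D.~Radchenko and D.~Rudenko,
\emph{Multiple polylogarithms and the Steinberg module}, arXiv:2505.02202.

\bibitem[GKRW]{GKRW} S.~Galatius, A.~Kupers and O.~Randal-Williams,
\emph{$E_\infty$-cells and general linear groups of infinite fields},
arXiv:2005.05620.

\bibitem[Go1]{Go1} A.~B.~Goncharov, \emph{Geometry of configurations,
polylogarithms, and motivic cohomology}, Adv. Math. \textbf{114} (1995).

\bibitem[Go2]{Go2} A.~B.~Goncharov, \emph{A simple construction of
Grassmannian polylogarithms}, Adv. Math. \textbf{241} (2013).

\bibitem[Go3]{Go3} A.~B.~Goncharov, \emph{Hodge correlators}, J. Reine
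Angew. Math. \textbf{748} (2019).

\bibitem[HS]{HS} G.~Hochschild and J.-P.~Serre, \emph{Cohomology of Lie
algebras}, Ann. of Math. \textbf{57} (1953).

\bibitem[KLM]{KLM} D.~Karagueuzian, J.~Labute and J.~Min\'a\v{c},
\emph{The Bloch-Kato conjecture and Galois theory}, arXiv:1012.5631.

\bibitem[KRS]{KRS} A.~Kupers, D.~Rudenko and I.~Sierra, \emph{The Goncharov
Lie coalgebra of a field}, arXiv:2606.23863.

\bibitem[La]{La} M.~Lazard, \emph{Groupes analytiques $p$-adiques}, Publ.
Math. IH\'ES \textbf{26} (1965).

\bibitem[Lo]{Lo} J.-L.~Loday, \emph{Cyclic homology}, 2nd ed., Springer,
1998.

\bibitem[MPQT]{MPQT} J.~Min\'a\v{c}, F.~W.~Pasini, C.~Quadrelli and
N.~D.~T\^an, \emph{Koszul algebras and quadratic duals in Galois
cohomology}, Adv. Math. \textbf{380} (2021).

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg,
\emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

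\bibitem[Po1]{Po1} L.~Positselski, \emph{Koszul property and Bogomolov's
conjecture}, Int. Math. Res. Not. (2005), no.~31.

\bibitem[Po2]{Po2} L.~Positselski, \emph{Galois cohomology of a number
field is Koszul}, J. Number Theory \textbf{145} (2014).

\bibitem[PV]{PV} L.~Positselski and A.~Vishik, \emph{Koszul duality and
Galois cohomology}, Math. Res. Lett. \textbf{2} (1995).

\bibitem[Ps]{Ps} P.~Pstr\k{a}gowski, \emph{The Elementary Type Conjecture
is true}, arXiv:2612.34634.

\bibitem[Rog]{Rog} J.~Rognes, \emph{A spectrum level rank filtration in
algebraic $K$-theory}, Topology \textbf{31} (1992).

\bibitem[Ros]{Ros} M.~Rost, \emph{Chow groups with coefficients}, Doc.
Math. \textbf{1} (1996).

\bibitem[Vo]{Vo} V.~Voevodsky, \emph{On motivic cohomology with
$\Z/l$-coefficients}, Ann. of Math. \textbf{174} (2011).

\bibitem[We]{We} C.~Weibel, \emph{The $K$-book}, Grad. Stud. Math. 145,
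Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
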